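\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{On the integral Rasmussen invariant and Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"utz showed by a computer calculation that his integral $s$-invariant can be non-trivial for a knot whose $s$-invariants vanish over all fields. We prove this by hand, using the difference of two Whitehead doubles of torus knots. The same argument gives, for every prime $p$, a knot whose $s$-invariant in characteristic $p$ differs from that in all other characteristics.
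\end{abstract}

\maketitle

\section{Introduction}

Rasmussen's invariant \cite{Ras} has a version $s^\F$ for every field $\F$, and these versions do not all agree. Seed found a knot with $s^{\F_2}\neq s^\Q$, see \cite{LS}, and Lewark and Zibrowius found one with $s^{\F_3}\neq s^\Q$, see \cite{LZ}. In \cite{Sch} Sch\"utz introduced an invariant over $\Z$. It consists of $s^\Q(K)$ and the orders of $\gl(K)$ finite cyclic groups, where $\gl(K)\geq0$ is called the graded length. His main results are the following two theorems.

\begin{theorem}\label{thm:first}
Some knot $K$ of signature $0$ and square determinant satisfies $\gl(K)=1$, although $s^\F(K)=0$ for all fields $\F$.
\end{theorem}

\begin{theorem}\label{thm:second}
The smooth slice genus of any knot $K$ is at least $|s^\Q(K)/2-\gl(K)|$, and smoothly slice knots have graded length $0$.
\end{theorem}

Theorem \ref{thm:second} follows from the usual cobordism argument, and the difficulty lies in Theorem \ref{thm:first}. Its proof in \cite{Sch} is short in print, but rests on computer calculations for an $18$-crossing knot, found by running through the knot tables, and for its sum with a trefoil. The underlying algebra is now well studied through the local equivalence groups of Dunfield--Lipshitz--Sch\"utz and of Lewark, see \cite{DLS,Lip}. As far as we know, however, every proof that an actual knot behaves in this way has needed a computer.

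We give a proof that needs neither a table nor the homology of any particular non-trivial knot. The idea is as follows. The $2$-cable of the torus knot $T(n,nN+1)$ has natural Khovanov homology classes $b_0,b_1,\ldots$, and for large $N$ there is an operator $w$ with
\[
w(b_j)=\pm n\,b_{j-1}.
\]
A degree count shows that $w$ is invertible in the relevant bidegrees once $j$ is large. So the divisibility of $b_j$ grows by a factor $n$ with each step, and twisted Whitehead doubles detect this. A field only sees whether $n$ is zero in it, while the integers see the exponent. Theorem \ref{thm:first} follows by comparing two values of $j$. The knots are much larger than the one in \cite{Sch}, and we do not try to optimize them.

Only $n=2$ is needed for this. But general $n$ takes no extra work, and settles \cite[Conj.~1.3]{Sch}; compare also \cite[Qn.~6.2]{LS}.

\begin{theorem}\label{thm:third}
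The homomorphism from the smooth concordance group to $\bigoplus_{p\text{ prime}}\Z$ with components $(s^\Q-s^{\F_p})/2$ is surjective.
\end{theorem}

Several ideas come from earlier work. Whitehead doubles of torus knots were singled out by the computations and conjectures in \cite{LZ} and \cite[\S6]{Sch}, where growing powers of $2$ are already observed. Lemma \ref{lm:blocks} is a variant of the theorem of Rozansky \cite{Roz} and Willis \cite{Wil} on powers of the full twist. The operator $w$ is Eisenbud's \cite{Eis}, and we evaluate it using Tate's divided powers \cite{Tate}. We prove what we need of these.

Section \ref{sec:BN} collects standard facts and contains the proof of Theorem \ref{thm:second}. The operator $w$ is constructed in Section \ref{sec:w}, and the classes $b_j$ in Section \ref{sec:b}. Theorems \ref{thm:first} and \ref{thm:third} are proved in Section \ref{sec:W}.

\section{The Bar-Natan complex}\label{sec:BN}

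\subsection{Knots}

Let $R=\Z[H]$ and $A=R[x]/\langle x^2-Hx\rangle$, with $H$ and $x$ of $q$-degree $-2$, and with co-multiplication
\[
\Delta(1)=1\otimes x+x\otimes 1-H\,1\otimes1,\qquad \Delta(x)=x\otimes x.
\]
This Frobenius algebra assigns a complex to a link diagram \cite{Kho}. The image of multiplication by $x$ at a basepoint is the reduced complex $C(K)$, normalized so that the unknot gives $R$ in bidegree $(h,q)=(0,0)$. All elements and maps will be homogeneous. We write $\{q\}$ for a shift in $q$-degree and $\{h,q\}$ for a shift in both degrees.

For a complex $C$ over $R$ we write $\Kh(C)$ for the cohomology of $C/HC$. Thus $\Kh(C(K))$ is reduced Khovanov homology. Setting $H=1$ instead gives the reduced complex used in \cite{Sch}, and identifies the part of $C(K)$ of $q$-degree $q$ with its $q$-th filtration level. For a knot, this complex is homotopy equivalent to $\Z$ in homological degree $0$. We call a cocycle of $C(K)$ {\em generating} if it represents a generator of this $\Z$.

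The invariant $s^\F(K)$ is the largest $q$-degree of a cocycle in $C(K)\otimes\F$ whose class at $H=1$ is non-zero \cite[\S3]{KWZ}. Let $I_q\subset\Z$ be the subgroup represented by cocycles of $C(K)$ of $q$-degree $q\in2\Z$. By definition, $s^\Q(K)-2\gl(K)$ is the smallest $q$ with $I_q\neq I_{q+2}$. Since $I_q=\Z$ for small $q$, this means
\begin{equation}\label{eq:gl}
s^\Q(K)-2\gl(K)=\max\{q\mid C(K)\text{ has a generating cocycle of $q$-degree }q\}.
\end{equation}
We use two standard facts, see \cite{Ras,Kho,San,DLS}. Here $-K$ is the reversed mirror of $K$.
\begin{itemize}
\item We have $C(K_1\#-K_2)\simeq\Hom_R(C(K_2),C(K_1))$, and each $s^\F$ is a concordance homomorphism.
\item A connected oriented cobordism of genus $g$ between knots induces a chain map of bidegree $(0,-2g)$, which is an isomorphism on cohomology at $H=1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:second}]
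Let $m$ be the number in (\ref{eq:gl}). A slice surface of genus $g$ gives maps $R\to C(K)$ and $C(K)\to R$ as above. The first sends $1$ to a generating cocycle, so $m\geq-2g$. The second sends generating cocycles to non-zero elements of $R$, so $m-2g\leq0$. If $g=0$, then $m=0=s^\Q(K)$, and hence $\gl(K)=0$.
\end{proof}

\subsection{Tangles}

We work in Bar-Natan's category of flat diagrams and dotted cobordisms for $A$, see \cite{BN1,BN2}, and use the same symbol for a tangle and its complex. The endpoints of a tangle are always oriented alternately up and down. We write $XY$ for $X$ on top of $Y$, and $X\sqcup Y$ for $X$ next to $Y$. If $Z$ is a complex of diagrams with $2n$ endpoints at both top and bottom, $\cl Z$ denotes the reduced complex of its braid closure, based at the leftmost bottom endpoint.

A complex is {\em built from} complexes $M_i$, $i\leq 0$, if it is their direct sum, finite in each degree, with differential given by those of the $M_i$ together with maps $M_i\to M_k$ for $k>i$. We need the following homological algebra.
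\begin{enumerate}
\item[(H1)] Up to homotopy equivalence, the $M_i$ may be replaced by homotopy equivalent complexes.
\item[(H2)] If each $M_i$ in a double complex $\cdots\to M_{-1}\to M_0$ is equivalent to an object $N_i$ in homological degree $0$, the total complex is equivalent to $\cdots\to N_{-1}\to N_0$ with the induced maps.
\item[(H3)] If the cone of $f\colon C\to C'$ is equivalent to a complex which is zero in degree $h-1$, every chain map $C\to R\{h,q\}$ factors through $f$ up to homotopy.
\end{enumerate}
The first two are the perturbation lemma, compare \cite[\S2.2]{Wil}. Its sums are finite because $i\leq0$. The third follows from the exact triangle of $f$.

Let $\one$ and $e$ be the identity and the cup-cap diagram on two strands, and let $S$ denote either saddle between them. If $x$ and $y$ are dots on the upper and lower arc of $e$, put
\[
D=x-y,\qquad E=S^2=x+y-H.
\]
Let $P$ be the complex
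\[
\cdots\xrightarrow{D}e\{-5\}\xrightarrow{E}e\{-3\}\xrightarrow{D}e\{-1\}
\]
ending in degree $0$. The cone of $S\colon P\to\one$ is the Cooper--Krushkal projector \cite{CK}
\[
\Pi=\bigl(\cdots\xrightarrow{E}e\{-3\}\xrightarrow{D}e\{-1\}\xrightarrow{S}\one\bigr),
\]
with $\one$ in degree $0$. Capping off $\Pi$ at its top or bottom gives a contractible complex, namely the exact sequence of free $A$-modules $\cdots\to A\otimes A\to A\otimes A\to A$.

Let $\Pi_j\subset\Pi$ be the part in degrees $\geq-2j$, and let $\sigma$ be the positive braid generator. For $j,k\geq1$, delooping and Gauss elimination give the familiar complexes of twists, compare \cite{CK} and \cite[\S4]{KS}:
\begin{align}
\sigma^{-2j}&\simeq\Pi_j\{2j,4j\},\label{eq:neg}\\
\sigma^{2k}&\simeq\bigl(\one\{-4k\}\xrightarrow{S}e\{1-4k\}\xrightarrow{D}\cdots\xrightarrow{E}e\{-3\}\xrightarrow{D}e\{-1\}\bigr).\label{eq:pos}
\end{align}
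The last complex lies in degrees $-2k$ to $0$.

Finally, if $x$ and $x'$ are dots on one strand just before and after a crossing, then $x+x'-H=S^2$ is null-homotopic via the reverse saddle. So, up to homotopy, a dot can be moved along a strand past any even number of crossings.

\section{An operator on full twists}\label{sec:w}

Fix $n\geq2$. A flat diagram without circles is {\em split} if no strand runs from bottom to top. It then consists of an upper matching $a$ and a lower matching $b$, and by neck-cutting the morphisms between two split diagrams are
\[
\Hom(a,a')\otimes_R\Hom(b,b').
\]
We deform the first factor only, by using the Frobenius algebra $R[t][x]/\langle x^2-Hx-t\rangle$ of \cite{Kho} for it, with $t$ of $q$-degree $-4$. The deformed morphism spaces are free over $R[t]$, with the same bases of dotted discs.

Given a complex $(Q,d)$ of split diagrams, lift $d$ to a deformed morphism $\tilde d$. Then $\tilde d^2=t\tilde w$ for a unique $\tilde w$. Setting $t=0$ in $\tilde w$ gives a map $w\colon Q\to Q$ of bidegree $(2,4)$.

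\begin{lemma}[compare \cite{Eis}]\label{lm:natural}
For any choice of lifts, $w$ is a chain map, and it commutes up to homotopy with chain maps between complexes of split diagrams.
\end{lemma}

\begin{proof}
The first claim holds because $\tilde d$ commutes with $\tilde d^2$. If $\tilde f$ lifts a chain map, then $\tilde d\tilde f-\tilde f\tilde d=tg$ for some $g$. Hence $\tilde d^2\tilde f-\tilde f\tilde d^2=t(\tilde dg+g\tilde d)$. Now divide by $t$ and set $t=0$.
\end{proof}

We always lift $D$ and $E$ by the same formulas. Since
\begin{equation}\label{eq:t}
(x-y)(x+y-H)=(x^2-Hx)-(y^2-Hy)=t,
\end{equation}
on $P$ the operator $w$ sends each term identically to the term two steps to its right.

Let $\theta_m$ be the positive full twist on $2m$ strands, and $\theta=\theta_n$. A {\em block} is a complex $Z\{h,q\}$, where $Z$ is either a single flat diagram without circles, or is $U\sigma^{2k}V$. In the second case $\sigma^{2k}$ means the complex (\ref{eq:pos}), and $UV$ is a flat diagram without circles that has two through strands.

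\begin{lemma}\label{lm:blocks}
Let $\tau$ be a braid on $2n$ strands compatible with our orientations. There is a constant $c$ such that, for all $N\geq0$, $\theta^N\tau$ is equivalent to a complex $Q$ built from finitely many blocks $Z\{h,q\}$ with $h\leq c$ and $3h-2q\leq c$. Moreover, all diagrams of $Q$ in degrees greater than $c-2N$ are split.
\end{lemma}

\begin{proof}
After resolving $\tau$ and delooping, $\theta^N\tau$ is built from pieces $\theta^kX\{h,q\}$ with $X$ flat and $k=N$. Suppose $X$ has $2m$ through strands, and cut it across these as $X=UV$. Then $\theta U$ is isotopic to $U\theta_m$. So the piece is equivalent to a block if $m\leq1$ or $k=0$, and any non-split diagram of this block has degree $h-2k$.

Otherwise write the piece as $\theta^{k-1}U\theta_mV\{h,q\}$, resolve $\theta_m$, deloop, and repeat, using (H1). As $\theta_m$ has $2m^2$ negative and $2m(m-1)$ positive crossings, its identity resolution gives the piece
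\[
\theta^{k-1}X\{h-2m^2,\,q-2m(m+1)\}.
\]
Since $m\geq2$, passing to this piece does not increase any of
\[
h,\qquad 3h-2q,\qquad h+2(N-k).
\]
Every other resolution changes these numbers by an amount bounded in terms of $n$. It also lowers $m$, which can happen at most $n$ times. So all three numbers are bounded above independently of $N$.
\end{proof}

\begin{lemma}\label{lm:iso}
There is $j_0\geq0$, depending only on $\tau$, with the following property. Let $j>j_0$ and $2N>c+2j+1$, so that the subcomplex $Q'=Q^{\geq-2j-1}$ is split. Then
\[
w\colon\Kh^{-2i,-4i-1}\cl{Q'}\to\Kh^{-2i+2,-4i+3}\cl{Q'}
\]
is an isomorphism for $j_0<i\leq j$.
\end{lemma}

\begin{proof}
Choose the lift $\tilde d$ triangular with respect to the blocks. Then $w$ is triangular too. The part of a block $U\sigma^{2k}V\{h,q\}$ that lies in $Q'$ has one term $UeV$ in each degree from $-2j-1$ to $h$. By (\ref{eq:t}), the corresponding diagonal entry of $w$ moves these terms identically two steps to the right.

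Call a term {\em exceptional} if it is a whole block, or one of the last two terms of a block. The closure of a split diagram has at most $n$ circles. So by Lemma \ref{lm:blocks}, exceptional terms contribute to $\cl{Q'}/H$ only in bidegrees with $3h-2q\leq c'$, where $c'$ is independent of $N$ and $j$. Hence $w$ maps the cochain group of $\cl{Q'}/H$ in bidegree $(h,q)$ isomorphically to the one in bidegree $(h+2,q+4)$ whenever $h\geq-2j-1$ and $3h-2q>c'+2$.

For $q=-4i-1$ and $|h+2i|\leq1$ we have $3h-2q\geq2i-1$. Any $j_0\geq 0$ with $2j_0\geq c'+2$ will therefore do.
\end{proof}

\section{Cables of torus knots}\label{sec:b}

Take the positive $n$-braid with $n-1$ crossings that joins position $i$ at the bottom to position $i+1\bmod n$ at the top, and let $\gamma$ be its blackboard $2$-cable. By Lemma \ref{lm:blocks} we can fix $r\geq1$ such that every $\theta^N\gamma$ is equivalent to a complex in degrees $\leq 2r-2$. Put
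\[
\tau=\gamma\,(\sigma^{2r}\sqcup\one\sqcup\cdots\sqcup\one),\qquad\beta=\theta^N\tau.
\]
From now on $Q$, $Q'$ and $j_0$ refer to this $\tau$. The braid $\beta$ consists of the edges of $n$ ribbons, which close up to an annulus with core $T(n,nN+1)$. Each strand of $\beta$ passes an even number of crossings, since its initial and final positions have the same parity. For a complex $X$ on two strands let
\[
L(X)=\cl{\beta\,(X\sqcup\one\sqcup\cdots\sqcup\one)}.
\]
Inserting $e$ cuts the annulus into a disc, so $L(e)\simeq R$. Moving a dot once around the annulus shows that $D$ and $E$ act on $L(e)$ as $0$ and $H$, up to homotopy. By (H2),
\begin{equation}\label{eq:LP}
L(P)\simeq\bigl(\cdots\xrightarrow{0}R\{-5\}\xrightarrow{H}R\{-3\}\xrightarrow{0}R\{-1\}\bigr).
\end{equation}
In particular $\Kh^{-2i}(L(P))\cong\Z$ for $i\geq0$. We define
\[
b_i\in\Kh^{-2i,-4i-1}(L(\one))
\]
as the image of a generator under $S\colon P\to\one$. Since $L(\one)\simeq\cl Q$, we may regard $b_i$ as a class in $\Kh\cl{Q'}$ for $i\leq j$.

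\begin{lemma}\label{lm:many}
The map $\cl{\beta\,(P\sqcup\cdots\sqcup P)}\to L(P)$, given by $S$ on the last $n-1$ copies of $P$, is a homotopy equivalence.
\end{lemma}

\begin{proof}
Apply $S$ in the positions $k=2,\ldots,n$ in turn. The cone of the step at position $k$ is built from shifted copies of
\[
\cl{\beta\,(e\sqcup\one\sqcup\cdots\sqcup\one\sqcup\Pi\sqcup P\sqcup\cdots\sqcup P)},
\]
with $\Pi$ in position $k$. The upper arc of $e$ is the end of a ribbon running through the positions $2,\ldots,k-1$ to the bottom of $\Pi$. Retracting this ribbon by Reidemeister moves caps off $\Pi$. So each copy is contractible, and by (H1) so is the cone.
\end{proof}

The next lemma is the source of the factor $n$.

\begin{lemma}\label{lm:n}
In the situation of Lemma \ref{lm:iso} we have $w(b_i)=\pm n\,b_{i-1}$ for $1\leq i\leq j$.
\end{lemma}

\begin{proof}
The tangle $\beta\,(e\sqcup\cdots\sqcup e)$ is isotopic to $e\sqcup\cdots\sqcup e$. Write $x_k$ and $y_k$ for dots on the $k$-th upper and lower arc of the latter, with indices modulo $n$. A dot on the $k$-th arc directly below $\beta$ moves up to $x_{k+1}$. So by (H2), $\beta\,(P\sqcup\cdots\sqcup P)$ is equivalent to a split complex $P'$, the tensor product of $n$ copies of $P$ of which the $k$-th uses the dots $x_{k+1}$ and $y_k$. By (\ref{eq:t}), $w$ acts on $P'$ as the sum of the two-step shifts of the $n$ factors.

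In $\cl{P'}/H$ we have $y_k=x_k$, and $x_1=x_{n+1}=0$ because of the basepoint. Denote the generators of the $k$-th factor in degrees $-2i$ and $-2i-1$ by $v_k^i/i!$ and $\eta_kv_k^i/i!$. This identifies $\cl{P'}/H$ with the differential graded algebra over $\Z[x_2,\ldots,x_n]/\langle x_2^2,\ldots,x_n^2\rangle$ that has exterior generators $\eta_1,\ldots,\eta_n$ and divided power generators $v_1,\ldots,v_n$, where
\[
d\eta_k=x_{k+1}-x_k,\qquad dv_k=(x_{k+1}+x_k)\eta_k,\qquad w=\sum_k\frac{\partial}{\partial v_k}.
\]
Put
\[
v=\sum_kv_k-\sum_{k<l}\eta_k\eta_l.
\]
In the differential of the second sum, the coefficient of $\eta_k$ is
\[
\sum_{l<k}d\eta_l-\sum_{l>k}d\eta_l=x_k+x_{k+1}.
\]
Hence $dv=0$. As $(\eta_k\eta_l)^2=0$, the cocycle $v^i/i!$ has integer coefficients. It contains $v_1^i/i!$ with coefficient $1$, while all coboundaries lie in the ideal generated by the $x_k$. So it generates $\Kh^{-2i}\cl{P'}$, which is $\Z$ by Lemma \ref{lm:many} and (\ref{eq:LP}). Therefore the chain map
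\[
P'\simeq\beta\,(P\sqcup\cdots\sqcup P)\longrightarrow\beta\simeq Q
\]
sends its class to $\pm b_i$. Since $w(v)=n$, we have $w(v^i/i!)=n\,v^{i-1}/(i-1)!$. Now restrict the chain map to degrees $\geq-2j-1$ and apply Lemma \ref{lm:natural}.
\end{proof}

A quadratic correction term similar to the one in $v$ appears in \cite{GHM}.

\begin{proposition}\label{prp:b}
Let $j>j_0$, and let $N$ be sufficiently large. Then $b_j$ is divisible by $n^{j-j_0}$, and there is a chain map $L(\one)\to R\{-2j,-4j-1\}$ whose reduction modulo $H$ sends $b_j$ to $\pm n^j$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:n} we have $w^{j-j_0}(b_j)=\pm n^{j-j_0}b_{j_0}$, and $w^{j-j_0}$ is an isomorphism in this bidegree by Lemma \ref{lm:iso}. This gives the first claim.

As $e\Pi$ is contractible, (\ref{eq:pos}) gives $\sigma^{2r}\Pi\simeq\Pi\{-2r,-4r\}$. By the choice of $r$, the cone $L(\Pi)$ of $L(P)\to L(\one)$ is then equivalent to a complex in degrees $\leq-2$. By (H3), the projection of (\ref{eq:LP}) onto its last term factors through a chain map $\varphi_0\colon L(\one)\to R\{-1\}$, and $\varphi_0(b_0)=\pm1$.

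The chain map $\varphi_0w^j$ on $\cl{Q'}$ is supported in degree $-2j$, and $Q'$ contains the degree $-2j-1$ of $Q$. So it extends by zero to a chain map on $\cl Q\simeq L(\one)$. It sends $b_j$ to $\pm n^j$ by Lemma \ref{lm:n}.
\end{proof}

\section{Whitehead doubles}\label{sec:W}

We first add twists to the annulus, and then a clasp. Let $z\in L(e)$ be a cocycle corresponding to $1\in R$. For $j\geq1$ let $\alpha_j\in L(\Pi_j)$ be the element $Ez$, placed in the leftmost term. It is a cocycle because $DE=0$, and it has bidegree $(-2j,-4j-1)$.

\begin{lemma}\label{lm:alpha}
Let $j>j_0$, and let $N$ be sufficiently large. Then the class of $\alpha_j$ in $\Kh(L(\Pi_j))$ is divisible by $n^{j-j_0}$, and some chain map $L(\Pi_j)\to R\{-2j,-4j-1\}$ sends $\alpha_j$ to $n^j$.
\end{lemma}

\begin{proof}
Work modulo $H$ first. Since the differentials in (\ref{eq:LP}) then vanish, a generator of $\Kh^{-2j}(L(P))$ is represented by $z+z'$, with $z$ placed in the term of $P$ of degree $-2j$, and $z'$ in the terms to its right. In the cone $L(\Pi)$, the differential of $z+z'$ represents $\pm b_j$ in $L(\one)$, the differential of $z$ is $\pm\alpha_j$, and $z'$ lies in $L(\Pi_j)$. So the inclusion $L(\one)\subset L(\Pi_j)$ sends $b_j$ to $\pm[\alpha_j]$, and Proposition \ref{prp:b} gives the first claim.

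Over $R$, the quotient $L(\Pi_j)/L(\one)$ is equivalent to a complex in degrees $-2j$ to $-1$ by (H2). By (H3) the map in Proposition \ref{prp:b} extends to $L(\Pi_j)$ up to homotopy. Its value on $\alpha_j$ is an integer for degree reasons, and is $\pm n^j$ modulo $H$. Change its sign if necessary.
\end{proof}

Let $\kappa$ be the clasp obtained by turning $\sigma^2$ through a right angle. By (\ref{eq:pos}),
\[
\kappa\simeq\bigl(e\{-4\}\xrightarrow{S}\one\{-3\}\xrightarrow{D'}\one\{-1\}\bigr)
\]
in degrees $-2$ to $0$, where $D'$ is the difference of the dots on the two strands. Let $W(N,j)$ be the closure of $\beta\,(\sigma^{-2j}\kappa\sqcup\one\sqcup\cdots\sqcup\one)$. This knot is the negatively clasped Whitehead double of $T(n,nN+1)$ with twisting number
\begin{equation}\label{eq:twist}
n^2N-j+(n-1+r).
\end{equation}

\begin{proposition}\label{prp:W}
Let $j>j_0$, let $N$ be sufficiently large, and put $W=W(N,j)$. There is a generating cocycle $\omega\in C(W)$ of bidegree $(0,-2)$ such that
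\begin{enumerate}
\item some chain map $\psi\colon C(W)\to R$ of $q$-degree $0$ has $\psi(\omega)=H$,
\item some chain map $\varphi\colon C(W)\to R$ of $q$-degree $2$ has $\varphi(\omega)=n^{j+1}$,
\item the class of $\omega$ in $\Kh(C(W))$ is divisible by $n^{j-j_0}$.
\end{enumerate}
Furthermore, $s^\F(W)=0$ if $n=0$ in $\F$, and $s^\F(W)=-2$ otherwise.
\end{proposition}

\begin{proof}
By (\ref{eq:neg}) we have $C(W)\simeq L(Y)$, where, omitting shifts, $Y$ is the total complex of
\[
\Pi_je\xrightarrow{S}\Pi_j\xrightarrow{D'}\Pi_j.
\]
The last copy of $\Pi_j$ is a subcomplex, with shift $\{2j,4j-1\}$. Let $\omega$ be $\alpha_j$ in this copy. Then (3) follows from Lemma \ref{lm:alpha}.

The map $D'$ vanishes on every term $e$ of $\Pi_j$, as both dots lie on the lower arc. So projection onto the leftmost term of the last copy is a chain map $\psi\colon L(Y)\to L(e)\simeq R$, and $\psi(\omega)=H$. This proves (1). Setting $H=1$ shows that $\omega$ is generating.

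Define $u\colon\Pi_j\to\Pi_{j+1}$ by aligning the left ends of the two complexes, and using the identity on each $e$ and $S$ on $\one$. This is a chain map because $S^2=E$ and $DS=0$. Since $SD'=0$ we have $uD'=0$, so $u$ extends by zero from the last copy to $Y$. It sends $\omega$ to $\alpha_{j+1}$, and Lemma \ref{lm:alpha} for $j+1$ gives (2).

The cocycle $\omega$ shows that $s^\F(W)\geq-2$. Since $\F[H]$ is zero in positive $q$-degrees, $\psi$ shows that $s^\F(W)\leq0$. If $n\neq0$ in $\F$, then $\varphi$ shows in the same way that $s^\F(W)\leq-2$. If $n=0$ in $\F$, then by (3) $\omega$ is cohomologous over $\F$ to $H\omega'$ for some $\omega'$. This $\omega'$ is a cocycle of $q$-degree $0$, so $s^\F(W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Take $n=2$. Choose $j>j_0$, then $k$ with $4k\geq j_0+2$, and then $N$ so large that Proposition \ref{prp:W} applies to both
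\[
W_1=W(N,j)\quad\text{and}\quad W_2=W(N+k,j+4k).
\]
We index $\omega$, $\psi$ and $\varphi$ accordingly. Let $K=W_1\#-W_2$. Then $s^\F(K)=s^\F(W_1)-s^\F(W_2)=0$ for every field $\F$. By (\ref{eq:twist}) the two doubles have the same twisting number, and hence the same Seifert matrix. So $K$ has signature $0$ and determinant $\det(W_1)^2$.

Generating cocycles for $K$ correspond to chain maps $f\colon C(W_2)\to C(W_1)$ that are isomorphisms on cohomology at $H=1$. The map $y\mapsto\psi_2(y)\,\omega_1$ is one of $q$-degree $-2$. Suppose there were such an $f$ of $q$-degree $0$. Then $\varphi_1f(\omega_2)\in R$ has $q$-degree $0$, so it is an integer. Setting $H=1$ shows that it equals $\pm2^{j+1}$. Setting $H=0$ shows that it is divisible by $2^{j+4k-j_0}$, and hence by $2^{j+2}$. This is a contradiction. Positive $q$-degrees are excluded as well, by multiplying with a power of $H$. Now (\ref{eq:gl}) gives $\gl(K)=1$.
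\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Let $W$ be a knot from Proposition \ref{prp:W} with $n=p$ prime. The image of $-W$ has entry $1$ at $p$, and $0$ at every other prime.
\end{proof}

\begin{thebibliography}{GHM21}

\bibitem[BN05]{BN1} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BN07]{BN2} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[CK12]{CK} B.~Cooper and V.~Krushkal, \emph{Categorification of the Jones--Wenzl projectors}, Quantum Topol. \textbf{3} (2012), 139--180.

\bibitem[DLS23]{DLS} N.~M. Dunfield, R.~Lipshitz, and D.~Sch\"utz, \emph{Local equivalence and refinements of Rasmussen's $s$-invariant}, arXiv:2312.09114.

\bibitem[Eis80]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

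\bibitem[GHM21]{GHM} E.~Gorsky, M.~Hogancamp, and A.~Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.

\bibitem[Kho06]{Kho} M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[KS25]{KS} K.~Kim and T.~Sano, \emph{A diagrammatic approach to the Rasmussen invariant via tangles and cobordisms}, arXiv:2503.05414.

\bibitem[KWZ19]{KWZ} A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[Lip26]{Lip} R.~Lipshitz, \emph{On Khovanov local equivalence groups}, arXiv:2610.37595.

\bibitem[LS14]{LS} R.~Lipshitz and S.~Sarkar, \emph{A refinement of Rasmussen's $s$-invariant}, Duke Math. J. \textbf{163} (2014), 923--952.

\bibitem[LZ24]{LZ} L.~Lewark and C.~Zibrowius, \emph{Rasmussen invariants of Whitehead doubles and other satellites}, J. Reine Angew. Math. \textbf{816} (2024), 241--296.

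\bibitem[Ras10]{Ras} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Roz10]{Roz} L.~Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem[San20]{San} T.~Sano, \emph{A description of Rasmussen's invariant from the divisibility of Lee's canonical class}, J. Knot Theory Ramifications \textbf{29} (2020), 2050037.

\bibitem[Sch25]{Sch} D.~Sch\"utz, \emph{On an integral version of the Rasmussen invariant}, Michigan Math. J. \textbf{75} (2025), 65--88. Numbering as in arXiv:2202.00445.

\bibitem[Tat57]{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[Wil21]{Wil} M.~Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, Michigan Math. J. \textbf{70} (2021), 675--748.

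\end{thebibliography}

\end{document}
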